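# Threshold for the inertia-induced minimum of the correlation time in a disordered Kuramoto model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Kuramoto model with inertia and random couplings show that the correlation time of the asynchronous state is minimal at an intermediate oscillator mass $m$. We derive such a minimum from the self-consistent mean-field equation. We rearrange the perturbation series into an expansion in $1/m$ with finitely many terms at each order, so that the ratio of coupling disorder $k$ to frequency disorder $\sigma$ need not be small. The correlation time is obtained in closed form through order $m^{-3}$. A minimum enters from infinite mass when $k/\sigma$ exceeds $\kappa_c=[16(5\sqrt5-7)/(21\pi)]^{1/2}=1.0069$, and just above this threshold it lies at $m\simeq1.006/(k-\kappa_c\sigma)$. For identical heavy oscillators, a resummation gives a parabolic power spectrum and the correlation time $(3\pi/4)^{2/3}(m/k^2)^{1/3}$. In that case we also prove, without any expansion, that the absolute correlation time diverges with the mass.

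## I. Introduction

In a large network with independent random couplings, each unit is driven by a Gaussian noise whose correlation function is proportional to that of the units themselves [1]. For the Kuramoto model this description is due to Stiller and Radons [2], and Kati, Ranft and Lindner used it to compute power spectra numerically [3]. Kati, Toenjes and Lindner extended the numerical scheme to oscillators with inertia [4]. They found that the correlation time passes through a minimum as the mass grows, and that this effect fades once the frequency disorder exceeds the coupling disorder. They asked for an analytical explanation and doubted that weak-coupling theory could provide one.

The analytical results known to us concern massless oscillators. Prüser, Rosmej and Engel expanded the correlation function in the coupling strength [5,6]. Di Donfrancesco, Toenjes and Lindner recently obtained the correlation time to order $k^2$ from that theory and found numerically that it has a maximum as a function of $k$ [7]. They name the interplay with inertia as an open problem.

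Here we use the inverse mass as the small parameter. The term of order $k^{2p}$ in the perturbation series turns out to be at most of order $m^{-p}$. Each order in $1/m$ can therefore be calculated completely at any coupling. This gives a sharp threshold for the minimum, together with its position and depth near the threshold, where the expansion is controlled.

As in Refs. [5–7], we start from the mean-field equation and assume that its perturbation series is asymptotic to the stationary state of the network. We estimate every term of the series, but we do not prove this assumption. The bound in Appendix C does not depend on it. No simulations were performed.

Section II introduces the model and the correlation times. Section III develops the expansion. In Sec. IV we check it against the massless theory, derive the minimum, and treat identical oscillators. Section V summarizes the results and their limits.

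## II. Model and measures

### A. Kuramoto model with inertia and random couplings

With the friction set to one, the network of Ref. [4] reads

$$m\ddot\theta_\ell+\dot\theta_\ell=\omega_\ell+\sum_{j=1}^N K_{\ell j}\sin(\theta_j-\theta_\ell). \tag{1}$$

The frequencies are drawn from a centered Gaussian density $g$ of variance $\sigma^2$. The couplings are independent centered Gaussian numbers of variance $k^2/N$. For $N\to\infty$ the asynchronous state is described by a single oscillator [4],

$$m\ddot\theta+\dot\theta=\omega+f,\qquad f=\mathrm{Im}\big(e^{-i\theta}\zeta\big). \tag{2}$$

Here $\zeta$ is a circular complex Gaussian process, independent of $\omega$, with

$$\langle\zeta(t)\zeta^*(0)\rangle=k^2C(t),\qquad C(t)=\big\langle e^{i[\theta(t)-\theta(0)]}\big\rangle . \tag{3}$$

The average includes $\omega$. By the symmetry of $g$, we take $C$ to be real and even.

### B. Spectrum and correlation times

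The mean power spectrum is $S(\nu)=\int C(t)e^{-i\nu t}dt$. The two correlation times of Ref. [4] are

$$\hat\tau_C=\int_0^\infty C\,dt=\tfrac12S(0),\qquad \tau_C=\int_0^\infty|C|\,dt. \tag{4}$$

Without coupling, both equal $\tau_0=\sqrt{\pi/2}/\sigma$. For $\sigma>0$ we measure time in units of $1/\sigma$. The uncoupled correlation function is then $C_0(t)=e^{-t^2/2}$, and two parameters remain:

$$\kappa=k/\sigma,\qquad \epsilon=1/(m\sigma). \tag{5}$$

## III. Dipole expansion

### A. Perturbation series

We write the series as a sum over charges on the time axis, a device known from dissipative quantum mechanics [8,9]. Let $s$ denote the depth in the past, so that the time is $-s$. A unit impulse of force shifts the phase, a time $x$ later, by

$$\chi(x)=(1-e^{-\epsilon x})\,\Theta(x).$$

We regard a product $\prod_l e^{in_l\theta(-s_l)}$ as a set of charges $n_l=\pm1$ at depths $s_l$. Their field is $h(s)=\sum_l n_l\chi(s-s_l)$.

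Suppose the force is switched off after time $-s$. Differentiating the product with respect to the switching time multiplies it by

$$i f h(s)=\tfrac12\big(\zeta e^{-i\theta}-\zeta^*e^{i\theta}\big)\,h(s).$$

The product therefore equals its force-free value plus an integral over $s$ of products with one more charge. Iterating this identity, with each new charge deeper than the last, generates the series in $\zeta$.

Wick's theorem pairs each new negative charge with a new positive one. We call the pair a dipole. It has center $s_j$ and moment $\tau_j$ if its positive charge is at $s_j-\tau_j/2$ and its negative charge at $s_j+\tau_j/2$. The observable $e^{i[\theta(t/2)-\theta(-t/2)]}$ is itself a dipole, with center $0$ and moment $t$. The force-free product is $e^{i\omega(t+\sum_j\tau_j)}$. Averaging over $\omega$ and sending the initial time to $-\infty$ gives

$$C(t)=\sum_{p\ge0}\Big(-\frac{\kappa^2}{4}\Big)^p\int d^p\tau\,\prod_{j=1}^pC(\tau_j)\;C_0\Big(t+\sum_j\tau_j\Big)\,U_p, \tag{6}$$

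$$U_p=\frac1{p!}\int d^ps\prod_{j=1}^pW_j,\qquad W_j=h\big(s_j-\tfrac{\tau_j}2\big)\,h\big(s_j+\tfrac{\tau_j}2\big), \tag{7}$$

where $h$ is the field of all $p+1$ dipoles.

### B. Power counting

A dipole centered at the origin produces the field $\varphi_\tau(x)=\chi(x+\tau/2)-\chi(x-\tau/2)$. This field has the sign of $\tau$, vanishes for $x<-|\tau|/2$, and satisfies

$$|\varphi_\tau|\le\epsilon|\tau|,\qquad \int\varphi_\tau\,dx=\tau .$$

Put $A=|t|+\sum_j|\tau_j|$. Order the $p$ dipoles by their leading (shallower) charges, which cancels the $1/p!$. The field at a trailing charge is at most $\epsilon A$ in modulus. The field at a leading charge comes only from the observable and from dipoles earlier in the order, so the integral of its modulus over $s_j$ is at most $A$. Integrating from the last dipole to the first yields

$$|U_p|\le(\epsilon A^2)^p. \tag{8}$$

Equation (6) determines the coefficients of $C=\sum_p\kappa^{2p}C_p$ recursively. By induction, Eq. (8) gives $|C_p(t)|\le M_p\,\epsilon^pe^{-d_pt^2}$, with positive constants independent of $\epsilon$. Hence **only $p\le n$ contributes through order $\epsilon^n$, whatever the value of $\kappa$.**

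### C. Isolated and overlapping dipoles

For $x>|\tau|/2$ one has $\varphi_\tau=2\sinh(\epsilon\tau/2)\,e^{-\epsilon x}$. Suppose dipole $j$ overlaps no other, and let $\epsilon\Lambda$ be the field of the preceding dipoles at its center. Then

$$W_j=\epsilon\Lambda\,[\epsilon\Lambda+2\sinh(\epsilon\tau_j/2)].$$

Up to relative corrections of order $\epsilon^2$, the weight is $\epsilon^2\Lambda(\Lambda+\tau_j)$, and $\Lambda$ jumps by $\tau_j$ across the dipole. Between dipoles $\Lambda$ decays exponentially, so that $ds=-d\Lambda/(\epsilon\Lambda)$. Treating all dipoles as isolated points thus gives $U_p=\epsilon^p\Psi_p+O(\epsilon^{p+2})$, where $\Psi_0=1$ and

$$\Psi_p(t;\tau_1,\dots,\tau_p)=\int_0^td\Lambda\,(\Lambda+\tau_1)\,\Psi_{p-1}(\Lambda+\tau_1;\tau_2,\dots,\tau_p). \tag{9}$$

In particular, $\Psi_1(t;\tau)=t^2/2+t\tau$. We need not symmetrize in the $\tau_j$, because the other factors in Eq. (6) are symmetric.

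The point approximation fails only where dipoles overlap. Each overlap restricts one position to a range of order one instead of $1/\epsilon$, and so costs a factor $\epsilon$. Through order $\epsilon^3$, overlaps matter only for $p=1,2$.

For one dipole, Eq. (7) can be evaluated exactly:

$$U_1=\frac\epsilon2\int_{-|t|}^{|t|}(|t|-|x|)\,e^{-\epsilon|\tau-x|}dx+t\,\mathrm{sgn}(\tau)\,\chi(|\tau|). \tag{10}$$

The first term is the autocorrelation of $\varphi_t$. The second comes from the action of the dipole on its own trailing charge. Expanding gives $U_1=\epsilon\Psi_1+\epsilon^2V+\epsilon^3Y+O(\epsilon^4)$, with

$$V=-\frac{|\tau+t|^3+|\tau-t|^3-2|\tau|^3}{12}-\frac{t\tau|\tau|}{2},\qquad Y=\frac{t^2\tau^2}{4}+\frac{t^4}{24}+\frac{t\tau^3}{6}. \tag{11}$$

For two dipoles there are two corrections of order $\epsilon^3$. In the first, one dipole overlaps the observable and contributes $\epsilon^2V$, while the other is isolated and sees $\Lambda$ decay from $t+\tau_1$.

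In the second, the two dipoles overlap each other far from the observable. Let $\Sigma=\tau_1+\tau_2$. Appendix A shows that the excess of $W_1W_2$ over its point value, integrated over the relative position, is $-\epsilon^4\Lambda(\Lambda+\Sigma)Q$. Here

$$Q=\tfrac16|\tau_1-\tau_2|^3+\Theta(\tau_1\tau_2)\big(ab^2-\tfrac13b^3\big), \tag{12}$$

where $a$ is the larger and $b$ the smaller of $|\tau_1|,|\tau_2|$. Integrating over the position of the pair, we obtain

$$U_2=\epsilon^2\Psi_2+\epsilon^3V(t,\tau_1)\,\Psi_1(t+\tau_1;\tau_2)-\tfrac12\epsilon^3Q\,\Psi_1(t;\Sigma)+O(\epsilon^4). \tag{13}$$

Finally, $U_3=\epsilon^3\Psi_3+O(\epsilon^4)$. All remainders grow at most exponentially in $A$, so they keep their order when integrated against the Gaussian weights in Eq. (6).

## IV. Results

Since $\hat\tau_C/\tau_0=(2\pi)^{-1/2}\int_{-\infty}^\infty C\,dt$, we integrate Eq. (6) over $t$ and substitute $y=t+\sum_j\tau_j$. With $C_0$ in place of $C$ on the right, the $p$-dipole term contributes

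$$\big(-\sqrt{2\pi}\,\kappa^2/4\big)^p\;\mathbb E[U_p] \tag{14}$$

to $\hat\tau_C/\tau_0$. Here $\mathbb E$ averages over independent standard normal variables $y,\tau_1,\dots,\tau_p$, with $t=y-\sum_j\tau_j$.

### A. Weak coupling and the massless limit

Equation (10) has the Fourier representation

$$U_1=\int\frac{dz}{\pi}\,\frac{(1-\cos zt)\cos z\tau+zt\sin z\tau}{z^2(1+z^2/\epsilon^2)} .$$

Taking the average (14) gives, for every mass,

$$\frac{\hat\tau_C}{\tau_0}=1+\frac{\kappa^2}{4\sqrt{2\pi}}\int dz\,\frac{e^{-z^2/2}\,\big(2z^2-1+e^{-2z^2}\big)}{z^2\,(1+m^2\sigma^2z^2)}+O(\kappa^4). \tag{15}$$

At $m=0$ the coefficient of $\kappa^2$ is $(3-\sqrt5)/4$, in agreement with Eq. (23) of Ref. [7]. The numerator in Eq. (15) is nonnegative, so the coefficient decreases strictly with $m$. Second-order perturbation theory therefore has no minimum, which confirms the expectation of Ref. [4] at this order.

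### B. Minimal correlation time at intermediate mass

We now keep $\kappa$ arbitrary and expand in $\epsilon$. The function $\Psi_1(X;\tau)=X(X+2\tau)/2$ changes sign under $\tau\to-X-\tau$. Hence, for every $X$,

$$\int d\tau\,C_0(\tau)\,C_0(X+\tau)\,\Psi_1(X;\tau)=0. \tag{16}$$

This removes the term of order $\epsilon$ from $C$. It also removes the contribution of the second term in Eq. (13). Thus $C=C_0+\epsilon^2D+O(\epsilon^3)$, where

$$D(t)=-\frac{\kappa^2}{4}\int d\tau\,C_0(\tau)C_0(t+\tau)\,V+\frac{\kappa^4}{16}\int d^2\tau\,C_0(\tau_1)C_0(\tau_2)C_0(t+\Sigma)\,\Psi_2 . \tag{17}$$

The averages needed below are calculated in Appendix B:

$$\begin{gathered}
\mathbb E[V]=-\frac{5\sqrt5-7}{3\sqrt{2\pi}},\qquad \mathbb E[V(t^2-1)]=-\frac{32\sqrt5-40}{3\sqrt{2\pi}},\qquad \mathbb E[Y]=1,\\
\mathbb E[\Psi_2]=-\frac78,\qquad \mathbb E[\Psi_2(t^2-1)]=-\frac{37}4,\qquad \mathbb E[\Psi_3]=-\frac{37}8,\\
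\mathbb E[Q(\Sigma^2-1)]=\frac{8+4\sqrt2}{3\sqrt\pi}.
\end{gathered} \tag{18}$$

The coefficient of $\epsilon^2$ in $\hat\tau_C/\tau_0$ follows by inserting $V$ and $\Psi_2$ into Eq. (14). The coefficient of $\epsilon^3$ has four parts.

1. One dipole contributes $-\sqrt{2\pi}\,\kappa^2/4$, through $Y$.
2. For two overlapping dipoles, $\Psi_1(t;\Sigma)=(y^2-\Sigma^2)/2$. They contribute $(\pi/32)\kappa^4\,\mathbb E[Q(\Sigma^2-1)]=\sqrt\pi(2+\sqrt2)\kappa^4/24$.
3. Three isolated dipoles contribute $37(2\pi)^{3/2}\kappa^6/512$.
4. Self-consistency inserts $\epsilon^2D$ for $C(\tau)$ in the leading one-dipole term. After averaging over $y$, this contributes

$$\frac{\kappa^2}{8}\int D(t)(t^2-1)\,dt=\frac{\sqrt{2\pi}(4\sqrt5-5)}{12}\kappa^4-\frac{37(2\pi)^{3/2}}{512}\kappa^6 .$$

The $\kappa^6$ terms cancel, and we arrive at our main result:

$$\boxed{\;\frac{\hat\tau_C}{\tau_0}=1+\frac{\kappa^2(a_1-a_2\kappa^2)}{(m\sigma)^2}+\frac{\kappa^2(b_2\kappa^2-b_1)}{(m\sigma)^3}+O(m^{-4})\;} \tag{19}$$

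with

$$a_1=\frac{5\sqrt5-7}{12}=0.34836,\qquad a_2=\frac{7\pi}{64}=0.34361,\qquad b_1=\frac{\sqrt{2\pi}}4=0.62666,$$

$$b_2=\frac{\sqrt\pi(2+\sqrt2)}{24}+\frac{\sqrt{2\pi}(4\sqrt5-5)}{12}=1.07605 .$$

Two mechanisms compete at order $m^{-2}$. The term $a_1$ is due to forcing during the observation window, which moves spectral weight toward zero frequency. The term $a_2$ is due to the velocity spread accumulated over the much longer friction time $m$, which lowers the peak. They balance at

$$\kappa_c=\sqrt{\frac{a_1}{a_2}}=\sqrt{\frac{16(5\sqrt5-7)}{21\pi}}=1.0069 . \tag{20}$$

For $\kappa<\kappa_c$ the correlation time approaches $\tau_0$ from above as $m\to\infty$. For every $\kappa>\kappa_c$ it approaches $\tau_0$ from below, so its smallest value is attained at finite mass and is less than $\tau_0$.

At the threshold the next coefficient is positive:

$$B=b_2\kappa_c^2-b_1=0.4643 .$$

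Write $\kappa=\kappa_c+\eta$ with small $\eta>0$. Then Eq. (19) becomes

$$\frac{\hat\tau_C}{\tau_0}-1=\kappa_c^2\big(-2a_2\kappa_c\,\eta\,\epsilon^2+B\epsilon^3\big)+O\big(\epsilon^4+\eta\epsilon^3+\eta^2\epsilon^2\big).$$

This is negative for $\epsilon\ll\eta$ and positive for $\eta\ll\epsilon\ll1$. In between there is a minimum, at $\epsilon\simeq4a_2\kappa_c\eta/(3B)$. Its position and depth are

$$m^*\simeq\frac{3B}{4a_2\kappa_c}\,\frac1{k-\kappa_c\sigma}=\frac{1.006}{k-\kappa_c\sigma},\qquad 1-\frac{\hat\tau_C(m^*)}{\tau_0}\simeq0.231\,(\kappa-\kappa_c)^3 . \tag{21}$$

At the minimum the retained terms are of order $\eta^3$ and the neglected ones of order $\eta^4$. The minimum thus lies inside the range of validity of the expansion.

The threshold is the same for $\tau_C$. The difference $\tau_C-\hat\tau_C$ is twice the integral of the negative part of $C$. Since $C_0>0$, the negative part of $C_0/\epsilon^2+D$ is bounded by $|D|$ and tends to zero pointwise. Dominated convergence gives $0\le\tau_C-\hat\tau_C=o(\epsilon^2)$. Just above $\kappa_c$, therefore, $\tau_C$ also exceeds $\tau_0$ at some large mass and returns to $\tau_0$ from below, with a minimum in between.

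Equation (20) places the boundary at $\sigma=0.993\,k$. This accounts for the observation in Ref. [4] that the effect fades when the frequency disorder exceeds the coupling disorder.

### C. Strong coupling and identical oscillators

For $\kappa\gg1$, Eq. (19) requires $\kappa^2\epsilon\ll1$. To go further we let $\epsilon\to0$ at fixed $\kappa^2\epsilon$. Overlaps then drop out, and the isolated dipoles can be summed.

Let $\hat\rho_\omega(t)$ be the sum (6) before the average over $\omega$. The recursion (9) gives

$$(\partial_t-i\omega)\hat\rho_\omega(t)=-\frac{\kappa^2\epsilon}{4}\int d\tau\,C(\tau)\,(t+\tau)\,\hat\rho_\omega(t+\tau).$$

Write $\hat\rho_\omega=\int e^{ivt}\rho_\omega(v)\,dv$ and $P=S/2\pi$. In the original units,

$$(v-\omega)\rho_\omega+cP\,\partial_v\rho_\omega=0,\qquad P=\int g\,\rho_\omega\,d\omega,\qquad c=\frac{\pi k^2}{2m}. \tag{22}$$

This is the balance between friction and the quasilinear velocity diffusion of plasma physics [10]. The particular feature here is that the wave spectrum equals the velocity distribution.

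Equation (22) gives an independent check of the cancellations in Sec. IV B. Introduce $\xi$ by $d\xi=dv/P$, and $\Phi(\xi)$ by $\Phi'=v$, so that $\Phi''=P$. Then $\rho_\omega\propto e^{(\omega\xi-\Phi)/c}$, and hence

$$\int g\,\rho_\omega e^{\lambda\omega}d\omega=\Phi''(\xi+c\lambda)\,e^{[\Phi(\xi+c\lambda)-\Phi(\xi)]/c}.$$

Integrating over $dv=\Phi''d\xi$ and shifting $\xi$, we find

$$\int g\,e^{\lambda\omega}d\omega=\int d\xi\;\Phi''(\xi_+)\,\Phi''(\xi_-)\,e^{[\Phi(\xi_+)-\Phi(\xi_-)]/c},\qquad \xi_\pm=\xi\pm\frac{c\lambda}2 . \tag{23}$$

This relation determines $P$ from $g$ order by order in $c$, and it is even in $c$. The terms $\kappa^2\epsilon$ and $\kappa^6\epsilon^3$ must therefore be absent from Eq. (19), as we found.

For identical oscillators, Eq. (22) reduces to $P\,(v+cP')=0$. Its only continuous normalized solution is the Barenblatt parabola [11],

$$S(\nu)=\frac{3\pi}{2v_0}\Big(1-\frac{\nu^2}{v_0^2}\Big)_+,\qquad v_0=\Big(\frac{3\pi k^2}{4m}\Big)^{1/3}. \tag{24}$$

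The correlation function is $C=3(\sin x-x\cos x)/x^3$ with $x=v_0t$, a damped oscillation of the kind seen at large mass in Ref. [4]. The correlation time and the spectral width at 80% of the maximum are

$$\hat\tau_C\simeq\Big(\frac{3\pi}{4}\Big)^{2/3}\Big(\frac m{k^2}\Big)^{1/3},\qquad \Delta\omega\simeq\frac{2v_0}{\sqrt5}=1.19\Big(\frac{k^2}{m}\Big)^{1/3}. \tag{25}$$

The width $v_0$ now takes the place of $\sigma$, and the expansion parameter is $1/(mv_0)\sim(mk)^{-2/3}$. Equations (24) and (25) are leading-order asymptotic results. We have not resolved the rounding of the edges at $\pm v_0$.

The growth of the correlation time can also be established without an expansion. Appendix C proves that, for $\sigma=0$ and any $0<\delta<1/7$, every stationary solution of Eqs. (2) and (3) satisfies

$$\tau_C\ge M_\delta\,k^{-1}(mk)^{1/7-\delta}, \tag{26}$$

where $M_\delta>0$ depends only on $\delta$.

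## V. Conclusion

We have calculated the self-consistent correlation time of the disordered Kuramoto model with inertia through third order in the inverse mass, at arbitrary coupling. The minimum found numerically in Ref. [4] is invisible at second order in the coupling, but it does not require $k\gg\sigma$. It enters from infinite mass at $k=1.0069\,\sigma$, with the position and depth given by Eq. (21). For identical oscillators the theory gives a parabolic spectrum and a correlation time growing as $m^{1/3}$.

Three limits remain. First, apart from Eq. (26), the results are those of an asymptotic expansion whose remainder we have bounded only order by order. Second, the minimum in Eq. (21) is a local one, since the expansion does not cover masses of order $1/\sigma$. Third, the optimal mass of identical oscillators, $mk\approx4$–$7$ in Ref. [4], lies at moderate inertia and is not determined here. Reaching it would require the corrections to Eq. (24), including those from the spectral edges.

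## Appendix A: Two overlapping dipoles

Within an overlap we may put $\chi(x)=\epsilon x\,\Theta(x)$ and treat the background $\Lambda$ as constant. Both approximations have relative error $O(\epsilon)$. The field $h/\epsilon$ is then piecewise linear, with slope equal to the sum of the charges passed. It equals $\Lambda$ at the first charge and $\Lambda+\Sigma$ at the last. Hence $W_1W_2=\epsilon^4\Lambda(\Lambda+\Sigma)\,w$, where $w$ is the product of its values at the two inner charges.

Let $a=|\tau_1|\ge b=|\tau_2|$ and $n_j=\mathrm{sgn}\,\tau_j$. There are three arrangements.

- Dipole 1 begins first, and the two share a length $x\in(0,b)$. Then $w=(\Lambda+\tau_1-n_1x)(\Lambda+\tau_1+n_2x)$.
- The same holds with the labels exchanged.
- Dipole 2 lies inside dipole 1, at distance $x\in(0,a-b)$ from its leading charge. Then $w=(\Lambda+n_1x)\,[\Lambda+n_1x+(n_1+n_2)b]$.

Over the same range of relative positions, point dipoles give $\frac12(a+b)[(\Lambda+\tau_1)^2+(\Lambda+\tau_2)^2]$. We subtract this and put $\Gamma=n_1\Lambda$. For equal signs the result is

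$$-\frac{2b^3}3+\int_b^a\big[(\Gamma+x)^2-b^2\big]dx-\frac{a-b}2\big[(\Gamma+a)^2+(\Gamma+b)^2\big]=-\frac{(a-b)^3}6-ab^2+\frac{b^3}3 .$$

For opposite signs it is

$$\frac{2b^3}3-(a+b)b^2+\int_0^{a-b}(\Gamma+x)^2dx-\frac{a-b}2\big[(\Gamma+a)^2+(\Gamma-b)^2\big]=-\frac{(a+b)^3}6 .$$

In both cases $\Gamma$ drops out and the result is $-Q$.

## Appendix B: Gaussian averages

**One dipole.** Here $t=y-\tau$ has variance 2. Let $\mu=\mathbb E|y|^3=4/\sqrt{2\pi}$. A linear combination $Z$ of $y$ and $\tau$, with variance $s^2$ and covariance $r$ with $t$, satisfies

$$\mathbb E|Z|^3=\mu s^3,\qquad \mathbb E\big[|Z|^3t^2\big]=\mu s^3\,(2+3r^2/s^2).$$

For $Z=\tau+t$, $\tau-t$ and $\tau$, the pairs $(s^2,r)$ are $(1,1)$, $(5,-3)$ and $(1,-1)$. Also $\mathbb E[t\tau|\tau|]=-\mu$ and $\mathbb E[t^3\tau|\tau|]=-7\mu$. Therefore

$$\mathbb E[V]=-\frac{\mu(5\sqrt5-7)}{12},\qquad \mathbb E[Vt^2]=-\frac{\mu(37\sqrt5-47)}{12}.$$

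The moments $\mathbb E[t^2\tau^2]=4$, $\mathbb E[t^4]=12$ and $\mathbb E[t\tau^3]=-3$ give $\mathbb E[Y]=1$.

**Two isolated dipoles.** Equation (9) gives $\Psi_2=G(X)-G(\tau_1)$, with $G(x)=x^4/8+\tau_2x^3/3$ and $X=t+\tau_1=y-\tau_2$. The variable $X$ has variance 2 and is independent of $\tau_1$, and $\mathbb E[\tau_2|X]=-X/2$. Thus

$$\mathbb E[G(X)]=-\tfrac1{24}\mathbb E[X^4]=-\tfrac12,\qquad \mathbb E[G(\tau_1)]=\tfrac38,$$

$$\mathbb E[G(X)(t^2-1)]=-\tfrac1{24}\mathbb E[X^6]=-5,\qquad \mathbb E[G(\tau_1)(t^2-1)]=\tfrac94+2 .$$

The differences are $-7/8$ and $-37/4$.

**Three isolated dipoles.** Now $\Psi_3=H(X)-H(\tau_1)$, with $X=y-\tau_2-\tau_3$ and

$$H(x)=\frac{x^6}{48}+\frac{\tau_2x^5}{10}+\frac{3\tau_2^2x^4}{16}+\frac{\tau_2^3x^3}{6}+\frac{\tau_3x^5}{15}+\frac{\tau_2\tau_3x^4}{4}+\frac{\tau_2^2\tau_3x^3}{3}.$$

The variance of $X$ is 3. Given $X$, the variables $\tau_2,\tau_3$ have mean $-X/3$, variance $2/3$ and covariance $-1/3$. The seven terms of $H(X)$ therefore average to

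$$\tfrac{135}{16},\quad-\tfrac{27}2,\quad\tfrac{189}{16},\quad-\tfrac{11}2,\quad-9,\quad9,\quad-5,$$

with sum $-15/4$. Subtracting $\mathbb E[H(\tau_1)]=7/8$ gives $-37/8$.

**Two overlapping dipoles.** The variables $\tau_1-\tau_2$ and $\Sigma$ are independent, each with variance 2. The first term of $Q$ thus contributes $4/(3\sqrt\pi)$ to $\mathbb E[Q(\Sigma^2-1)]$. For the second term, put $a=r\cos\phi$ and $b=r\sin\phi$. Summing the four equivalent sectors and integrating over $r$ leaves

$$\sqrt{\frac2\pi}\int_0^{\pi/4}\Big(\cos\phi\sin^2\phi-\frac{\sin^3\phi}3\Big)(12+30\sin\phi\cos\phi)\,d\phi=\frac{4+4\sqrt2}{3\sqrt\pi}.$$

This completes Eq. (18).

## Appendix C: A bound for all stationary solutions

Let $\sigma=0$ and $m>0$, and rescale time so that $k=1$. Let $(e^{i\theta},v=\dot\theta,\zeta)$ be any jointly stationary solution of Eqs. (2) and (3). We may assume that $\tau=\tau_C$ is finite. Norms $\|\cdot\|_r$ refer to the ensemble average, and $M$ denotes constants that depend at most on an integer $q\ge2$.

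Stationarity gives $v(t)=m^{-1}\int_0^\infty e^{-s/m}f(t-s)\,ds$. Since $|f|\le|\zeta|$, we have $u:=\|v\|_2\le1$ and $\|\dot v\|_4\le M/m$. Multiplying Eq. (2) by $v$ and averaging gives $u^2=\langle vf\rangle$.

The density $P=S/2\pi$ has unit weight and second moment $u^2$, and it is bounded by $\tau/\pi$. Among densities with this bound, the centered uniform one has the smallest second moment. Hence

$$1\ge u\ge\frac{\pi}{\sqrt{12}\,\tau}. \tag{C1}$$

Average $\langle vf\rangle$ over $0\le t\le L$. Replace $v(t)$ by $v(0)$, and then $\theta(t)$ by $\theta(0)+v(0)t$. By Hölder's inequality the two errors are at most $ML/m$ and $MuL^2/m$. With $Z(\nu)=L^{-1}\int_0^Le^{-i\nu t}\zeta(t)\,dt$, this yields

$$u^2\le u\,\big\|\sup_\nu|Z|\big\|_2+\frac{M(L+uL^2)}m. \tag{C2}$$

Both $Z(\nu)$ and $Z'(\nu)/L$ are circular Gaussian variables of variance at most $2\tau/L$. By Parseval's identity, each variance integrates over $\nu$ to at most $2\pi/L$. The $2q$-th absolute moment of each variable therefore integrates to at most $q!\,(2\tau/L)^{q-1}\,2\pi/L$.

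Since $Z$ vanishes at infinity, $\sup|Z|^{2q}\le2q\int|Z|^{2q-1}|Z'|\,d\nu$. Hölder's inequality then gives

$$\big\langle\sup_\nu|Z|^{2q}\big\rangle\le M(\tau/L)^{q-1}.$$

Dividing Eq. (C2) by $u$ and using Eq. (C1), we obtain

$$\frac1\tau\le M\Big[\Big(\frac\tau L\Big)^{(q-1)/(2q)}+\frac{L\tau+L^2}{m}\Big].$$

Choose $L=M'\tau^{3+2/(q-1)}$, with $M'$ so large that the first term on the right is at most $1/(2\tau)$. By Eq. (C1), $\tau$ is bounded below, so $L\tau\le ML^2$. It follows that

$$m\le M\tau L^2\le M\tau^{7+4/(q-1)}.$$

Taking $q$ large and restoring $k$ proves Eq. (26).

## References

[1] H. Sompolinsky, A. Crisanti, and H. J. Sommers, Phys. Rev. Lett. **61**, 259 (1988).

[2] J. C. Stiller and G. Radons, Phys. Rev. E **58**, 1789 (1998).

[3] Y. Kati, J. Ranft, and B. Lindner, Phys. Rev. E **110**, 054301 (2024).

[4] Y. Kati, R. Toenjes, and B. Lindner, Phys. Rev. E **112**, 044301 (2025); arXiv:2503.08572.

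[5] A. Prüser, S. Rosmej, and A. Engel, Phys. Rev. Lett. **132**, 187201 (2024).

[6] A. Prüser and A. Engel, Phys. Rev. E **110**, 064214 (2024).

[7] D. Di Donfrancesco, R. Toenjes, and B. Lindner, arXiv:2612.07269 (2026).

[8] A. Schmid, Phys. Rev. Lett. **51**, 1506 (1983).

[9] M. P. A. Fisher and W. Zwerger, Phys. Rev. B **32**, 6190 (1985).

[10] A. A. Vedenov, E. P. Velikhov, and R. Z. Sagdeev, Nucl. Fusion **1**, 82 (1961); W. E. Drummond and D. Pines, Nucl. Fusion Suppl. **3**, 1049 (1962).

[11] G. I. Barenblatt, Prikl. Mat. Mekh. **16**, 67 (1952).
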